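\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\B}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\begin{center}
\bf\large SMOOTH PROJECTIVE MODULI SPACES OF TWISTED BUNDLES\\
WITH PICARD NUMBER ONE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A simple group $G$, a curve and a choice of automorphisms of $G$ at
finitely many points define a projective moduli space of twisted
bundles. For every $G$ we determine, in all sufficiently large
dimensions, the smooth moduli spaces whose stack has Picard group
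$\ZZ$. Besides the two classical series there are five new series of
Fano manifolds with Picard number one. Two come from $SL_3$ and $SL_6$
on hyperelliptic curves, and three from triality on trigonal curves. We
compute their dimension and index, and we find the cohomology of the
curve inside theirs.
\end{abstract}

{\small\textit{keywords}: Fano varieties, symmetric spaces, parahoric
bundles, triality.}

{\small Mathematics Subject Classification 2020: 14J45, 14H60, 14D20}

\bigskip

Few infinite series of Fano manifolds with Picard number one are known,
apart from those cut out in homogeneous or weighted projective spaces.
It is natural to look for others starting from a semisimple group with
an involution. A.~Ruzzi described all the smooth completions with Picard
number one of a single symmetric space (see \cite{Ru}). Only six of them
are not homogeneous; among these are the completions of $SL_3/SO_3$,
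$SL_6/Sp_6$ and $G_2$.

In this work we ask the same question for several automorphisms at once,
placed at the points of a curve. The symmetric space is replaced by a
reduction of a product of (generalized) symmetric spaces. This reduction
is a projective variety, the moduli space of semistable torsors under a
Bruhat--Tits group scheme (see \cite{PR}, \cite{He}, \cite{BS}).

Two smooth series are classical. The first consists of the moduli spaces
of vector bundles with fixed determinant and coprime rank and degree
(see \cite{NR}). The second consists of the spaces of spin bundles which
S.~Ramanan, after \cite{DR}, related to the linear subspaces of an
intersection of two quadrics (see \cite{Ra}). Other twisted spaces have
been studied by H.~Zelaci for $SL_n$ (see \cite{Ze}) and by W.~Oxbury
and S.~Ramanan for triality (see \cite{OR}). They contain bundles with
extra automorphisms: for instance, the space of \cite{OR} has dimension
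$7g-14$ and contains the moduli space of $SL_2$-bundles on a trigonal
curve of genus $g$. We show that for $SL_3$, $SL_6$ and $Spin_8$ a change
at a single point removes all such bundles, and that in large dimension
there is no further smooth case.

Let $G$ be a simple, simply connected complex group, $K$ a maximal
compact subgroup and $D$ the group of diagram automorphisms. We say that
$c\in K\rtimes D$ is \emph{isolated} if its centralizer $K^c$ is
semisimple; the order of $\pi_1(K^c)$ is then the \emph{weight} of $c$.
A \emph{datum} consists of a smooth projective curve $C$ of genus $h$,
marked points $x_i$ with complement $C^\circ$, a homomorphism
$\epsilon:\pi_1(C^\circ)\to D$ with image $\Delta$, and for each $i$ a
$K$-conjugacy class $X_i\cong K/K^{c_i}$ of isolated elements lying over
the monodromy $\delta_i\in\Delta$ at $x_i$. Fix standard generators of
$\pi_1(C^\circ)$. The moduli space of the datum is
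\[
M=\Big\{(a_j,b_j,c_i)\ :\ \prod_{j=1}^h[a_j,b_j]\prod_i c_i=1\Big\}\Big/K,
\]
where $c_i\in X_i$ and $a_j,b_j$ lie in the cosets of $K$ prescribed by
$\epsilon$. Its expected complex dimension is
\[
d=(h-1)\dim G+\tfrac12\sum_i\dim_\RR X_i .
\]
We take isolated classes because this is the condition for the moduli
stack to have Picard group $\ZZ$ (see \S\ref{bundles}).

\begin{main}\label{T1}
The space $M$ is smooth (or empty) in the following cases:
\begin{enumerate}
\item[I.] $G=SL_n$, $\Delta=1$, and the product of the classes, which are
all central, generates the centre;
\item[II.] $G=Spin_n$ with $n\geq5$, $C=\PP^1$, the action of $K$ on
$\RR^n$ extends to $K\rtimes\Delta$, each $c_i$ acts as a sign $\eta_i$
times the identity or a reflection, and $\prod\eta_i=-1$;
\item[III.] $G=SL_n$ with $n=3$ or $6$, $C=\PP^1$, $\Delta\neq1$, one
point has $K^{c_i}=SO_n$, and all the others have weight one;
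\item[IV.] $G=Spin_8$, $C=\PP^1$, exactly one point has weight three, and
at most one has weight two.
\end{enumerate}
Conversely, for each $G$ there is a constant $d_0$ such that, if
$d\geq d_0$, then $M$ is non-empty, and it is smooth only in these cases.
\end{main}

We do not compute $d_0$, and we do not classify the finitely many
topological types with $d<d_0$. Some bound is needed: the moduli space of
$SL_n$-bundles on an elliptic curve is a projective space.

In the cases III and IV the homomorphism $\epsilon$ is the monodromy of a
connected cover $C'\to\PP^1$ of degree two and three respectively. More
precisely, we obtain the following varieties.

\begin{main}\label{T2}
Let $C'$ be a hyperelliptic curve of genus $g\geq2$ with a Weierstrass
point, at which we put the class with centralizer $SO_n$. Then the space
$M$ of case III is a smooth unirational Fano variety with
$Pic(M)=\ZZ$ and index $3$. Its dimension is
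\begin{enumerate}
\item $5g-3$ if $G=SL_3$;
\item $14g-18$ if $G=SL_6$.
\end{enumerate}
If $g\geq6$, then $b_3(M)=0$ and $H^1(C',\QQ)(-2)$ is a Hodge
substructure of $H^5(M,\QQ)$.
\end{main}

\begin{main}\label{T3}
Let $C'\to\PP^1$ be a triple cover of genus $g\geq2$ with a point of
total ramification, at which we put the class of weight three. Then the
space $M$ of case IV is a smooth unirational Fano variety with
$Pic(M)=\ZZ$. It has
\begin{enumerate}
\item dimension $7g-11$ and index $4$, if no point has weight two;
\item dimension $7g-7$ and index $2$, if another branch point has weight
two;
\item dimension $7g-3$ and index $2$, if a point outside the branch locus
has weight two.
\end{enumerate}
If $g\geq6$, then $b_3(M)=b_5(M)=0$ and $H^1(C',\QQ)(-3)$ is a Hodge
substructure of $H^7(M,\QQ)$.
\end{main}

For $g\geq6$ the Lefschetz theorem shows that these varieties are not
complete intersections of ample divisors in a rational homogeneous space.
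They also differ from the classical series, where the first non-zero odd
Betti number, if there is one, lies in degree one more than the index
(see \cite{AB}, and \cite{Be} with its references).

The first section fixes the notation and reduces smoothness to a question
on compact groups. The second one treats curves of positive genus. In the
third one we study the projective line, group by group, and prove
Theorem~\ref{T1}. In the fourth one we prove Theorems~\ref{T2}
and~\ref{T3}.

\section{Notations and preliminary results}

\subsection{Isolated elements}\label{isolated}

We realize $D$ as the group of automorphisms preserving a pinning, and we
choose $K$ and a maximal torus $T\subset K$ stable under $D$. We write
$\g$ for $Lie(G)$ and $\beta$ for the highest root. We will use the
following classical facts (see \cite{Si} and \cite{Ka}, Chapter 8).

The centralizers $K^c$ are connected. If $\delta\in D$ and $L\supset T$
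is a closed connected $\delta$-stable subgroup, then every element of
$L\delta$ is $L$-conjugate to some $t\delta$ with $t\in T^\delta$, and
$T^\delta$ is a maximal torus of $K^{t\delta}$. The isolated classes in
$K\delta$ correspond to the vertices of an alcove; they are finite in
number and of finite order.

A class is \emph{central} if it is an element of $Z(K)$. We denote by $N$
the number of non-central classes of the datum. For fixed $G$, the number
$d$ is large if and only if $h+N$ is large.

A \emph{tuple} is a family $(a_j,b_j,c_i)$ in the prescribed cosets and
classes. It is a \emph{solution} if $w:=\prod[a_j,b_j]\prod c_i\in K$
equals $1$. We say that the datum is \emph{free} if the centralizer in $K$
of every solution is contained in $Z(K)$.

\subsection{Twisted bundles}\label{bundles}

Adding marked points with trivial class does not change $M$. So we can
choose a Galois cover $Y\to C$, with group $\Gamma$, through which
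$\epsilon$ factors, which is unramified over $C^\circ$, and whose
ramification index at $x_i$ is a multiple of the order of $c_i$. The group
$\Gamma$ acts on $G$ through $\Delta$. Let $\B$ be the stack of
$G$-bundles on $Y$ with a compatible action of $\Gamma$ of local types
$X_i$. Let $\B^{ss}$ be the open substack where the $G$-bundle is
semistable. We recall three results.

\medskip
(A) The stack $\B^{ss}$ has a projective good moduli space, whose points
are the polystable objects (see \cite{BS}, \cite{Ba}, \cite{AHH}). These
correspond to the points of $M$, and the automorphism group of such an
object is the complexified centralizer of the solution. (By \cite{Rm} a
polystable bundle has a unique flat connection with relatively compact
holonomy. The group $\Gamma$ preserves it, and fixes a flat reduction to
$K$ by Cartan's fixed point theorem.)

(B) The stack $\B$ is the stack of torsors under a parahoric group scheme
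whose fibre at $x_i$ has reductive quotient $G^{c_i}$ (see \cite{BS},
\cite{DH}). By \cite{He}, Proposition 1 and Theorems 1--3, it is smooth
and connected, an affine flag variety maps onto it, and its Picard group
is an extension of $\ZZ$ by the product of the character groups of the
$G^{c_i}$. Thus $Pic(\B)=\ZZ$.

(C) Let $F$ be a $\Gamma$-equivariant vector bundle on $Y$. We write
$H^i(F)$ for the invariant part of its cohomology, and $\deg F$ for its
degree divided by $|\Gamma|$. The equivariant Riemann--Roch formula is
\begin{equation}\label{RR}
\chi(F)=\deg F+(1-h)\,rk\,F-\sum_i age_i(F).
\end{equation}
Here $age_i(F)=\sum\theta$, where $\theta\in[0,1)$ and the $e^{2\pi
i\theta}$ are the eigenvalues of the standard generator of the stabilizer
of a point over $x_i$. On an adjoint bundle this generator acts as
$c_i^{\pm1}$; the sign depends on conventions and will not matter. In
particular $\dim\B=d$.

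\subsection{A criterion of smoothness}

\begin{lem}\label{smooth}
If the datum is free and $M\neq\emptyset$, then $M$ is smooth of dimension
$d$ and $\B^{ss}\to M$ is a gerbe under $Z:=Z(G)^\Delta$. Conversely, if
$h+N$ is large (in terms of $G$) and $M$ is smooth, then the datum is
free.
\end{lem}

{\em Proof.} Let $E$ be polystable, $A=Aut(E)/Z$ and $V=H^1(ad\,E)$. By
the slice theorem (see \cite{AHR}), $\B^{ss}\to M$ is \'etale locally
$[V/Aut(E)]\to V/\!/A$. This gives the first statement.

For the converse, let $F\subset ad\,E$ be either the sum of the
eigenbundles with eigenvalue $\neq1$ of a semisimple element $s\neq1$ of
$A$, or the sum of the negative weight bundles of a non-trivial
one-parameter subgroup $\lambda$ of $A$. It is a non-zero direct summand
of a semistable bundle of degree zero, so $\deg F=0$. A fibre of $F$ and
its dual for the Killing form generate a non-zero ideal of $\g$, that is,
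all of $\g$. Hence each non-central $c_i$ acts non-trivially on the fibre
of $F$. If $m$ bounds the orders of the isolated elements, (\ref{RR})
gives
\[
\dim H^1(F)\ \geq\ h-1-\dim G+N/m .
\]
The left side is the codimension of $V^s$, or of $V_{\lambda\geq0}$.

Let $V^\circ\subset V$ be the open set of stable points with trivial
stabilizer. By the Hilbert--Mumford criterion its complement is covered by
the $V^s$ and the $V_{\lambda\geq0}$. Since $\dim A\leq\dim G$, for large
$h+N$ both this complement and its image in $V/\!/A$ have codimension at
least three. If $M$ is smooth at $E$, the cone $V/\!/A$ is an affine space.
Then the total space and the base of the principal bundle $V^\circ\to
V^\circ/A$ are $4$-connected. So $\pi_i(A)=0$ for $i\leq3$, and the
reductive group $A$ is trivial. $\square$

\subsection{Solutions inside a subgroup}

To prove that a datum is not free, we will solve $w=1$ inside the
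centralizer of a non-central element. The first part of the next lemma is
the argument of M.~Got\^o (see \cite{Go}).

\begin{lem}\label{exist}
Let $S$ be a compact, simple, simply connected group, and consider the
equation $w=1$ for $S$, with arbitrary classes $X_i$. It has a solution in
each of the following cases:
\begin{enumerate}
\item[(i)] $h\geq1$ and $\Delta$ is cyclic;
\item[(ii)] $h=0$ and the number of non-central classes of order at most
$m$ is large in terms of $S$ and $m$.
\end{enumerate}
\end{lem}

{\em Proof.} (i) The substitutions $(a,b)\mapsto(ab^{\pm1},b)$ and
$(a,b)\mapsto(a,ba^{\pm1})$ preserve $[a,b]$. So, by the Euclidean
algorithm, we can suppose that $b_1$ ranges over $S$. Let $n$ be a lift of
a Coxeter element for a maximal torus $T_S$, and $X$ its class. Then $X$
contains $T_Sn$, hence it is stable under diagram automorphisms and
$XX^{-1}=S$. If $b_1\in X$, the element $a_1b_1a_1^{-1}$ ranges over $X$.
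Thus $[a_1,b_1]$ takes every value in $S$.

(ii) There are finitely many classes of order at most $m$, so a
non-central class $X$ occurs many times. For any class $X'$ and $x\in X$
we have $X'X=X\,(x^{-1}X'x)$, so we can move all the copies of $X$ to the
left. The set $X^6\subset S$ is infinite and invariant, so it contains a
non-central class. Some power of such a class is all of $S$. Therefore
$\prod X_i=S$. $\square$

\begin{lem}\label{correct}
Take a tuple and let $H$ be the group generated by its entries. Let
$S\subset K$ be a closed connected subgroup which is normalized by $H$ and
contains $w$. Suppose that:
\begin{enumerate}
\item[(a)] $H$ fixes no non-zero vector in the centre of $Lie(S)$;
\item[(b)] the stabilizer in $H$ of each simple factor of $S$ acts on its
Dynkin diagram through a cyclic group;
\item[(c)] either $h\geq1$, or for each $H$-orbit of simple factors the
number of $c_i$ acting non-trivially on their product is large in terms of
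$G$.
\end{enumerate}
Then we obtain a solution by multiplying the $a_j,b_j$ by elements of $S$
and conjugating the $c_i$ by elements of $S$. In particular, the datum is
not free if a non-central element of $K$ commutes with $H$ and $S$.
\end{lem}

{\em Proof.} First we use elements of $Z(S)^0$ only. They change $w$ by
the values of a homomorphism of tori. Consider a character of $Z(S)^0$
which is trivial on its image. Varying the entries from left to right, we
see in turn that it is fixed by $a_1$ and $b_1$, by $a_2$ and $b_2$, and so
on, and then by each $c_i$. By (a) it is trivial. So we can suppose that
$w\in[S,S]$.

Let $\tilde S$ be the universal cover of $[S,S]$ and $\tilde w$ a lift of
$w$. Remove one more point from $C^\circ$, with monodromy $w$. The
fundamental group $\pi$ of this surface acts on $\tilde S$ through $H$. We
need a cocycle $\pi\to\tilde S$ which is a coboundary on the loop around
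each $x_i$, and has the class of $\tilde w^{-1}$ on the new loop. We can
treat each orbit of simple factors separately.

Consider an orbit with $k$ elements. By Shapiro's lemma the problem is
equivalent to one for a single simple factor $S_1$, on a connected cover
of degree $k$, with prescribed classes at the punctures. The fundamental
group of the cover is free, so its action on $S_1$ lifts to the
semidirect product of $S_1$ with its diagram automorphisms. Thus we are
led to the equation of Lemma~\ref{exist} for $S_1$. If the cover has
positive genus, we apply (b) and part (i). Otherwise $h=0$, and at most
$2k-2$ of the $c_i$ permute the $k$ factors non-trivially. Each of the
other $c_i$ counted in (c) gives a non-central class of bounded order on
the cover, and we apply part (ii). $\square$

\medskip
Condition (b) can fail only for a factor of type $D_4$ on which $H$ induces
all six diagram automorphisms. This never happens below.

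\section{Curves of positive genus}

\begin{prop}\label{genus}
Suppose $h\geq1$. Then $M\neq\emptyset$, and the datum is free if and only
if it is of type I.
\end{prop}

{\em Proof.} Let $G=SL_n$ and $\Delta=1$. All isolated elements are
central, and the equation says that $\prod[a_j,b_j]$ is a given scalar
$\zeta$. It has solutions in $U_k$ exactly when $\zeta^k=1$, by
Lemma~\ref{exist} and by taking determinants. So there is a reducible
solution if and only if $\zeta$ has order less than $n$.

In all other cases $G$ has rank at least two, and $s=\beta^\vee(-1)$ is
non-central and fixed by $\Delta$. The roots of $S=K^s$ are $\pm\beta$ and
those orthogonal to $\beta$. So $S$ is semisimple, except in type $A$,
where the identity component of its centre is a circle inverted by
$\Delta$. Choose a tuple in $T\rtimes\Delta$ and apply
Lemma~\ref{correct}. $\square$

\section{Curves of genus zero}

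{\em In this section $C=\PP^1$.} If $G=SL_n$ and $\Delta=1$, then $N=0$, so
we leave this case aside. We regard $Sp_4$ as $Spin_5$, and $SL_4$ as
$Spin_6$.

\subsection{Symplectic and exceptional groups}

\begin{prop}\label{exc}
Suppose that $G$ is exceptional, or of type $C_n$ with $n\geq3$. If $N$ is
large, then the datum is not free.
\end{prop}

{\em Proof.} In each case we give a tuple and a subgroup $S$ to which
Lemma~\ref{correct} applies.

1) Let $G$ be of type $E_6,E_7,E_8$ or $F_4$, and $\Delta=1$. Take $S=K^s$,
with $s=\beta^\vee(-1)$ in type $E$, and with $s$ the central involution of
$Spin_9$ in type $F_4$. Then $S$ is semisimple and each simple factor has a
short root (in type $E$ all roots are short). The short roots generate the
root lattice and form one orbit of the Weyl group. So, given a factor,
every non-central class has a representative in $T$ acting non-trivially on
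it. We distribute the $N$ points evenly among the factors.

2) Let $G$ be of type $E_6$ and $\Delta\neq1$. Let $s$ be the central
involution of $Spin_9\subset F_4=K^\Delta$. Then $S=K^s=Spin_{10}\cdot
U_1$, and $\Delta$ inverts $U_1$ and acts on $Spin_{10}$ by an outer
automorphism. We choose the $c_i$ in $T\rtimes\Delta$, the inner ones as in
1).

3) Let $G$ be of type $G_2$. The non-central isolated classes are that of
the involutions and that of the generators of the centre of $SU_3$. Write
$SO_4=S_lS_s$, where the factors are the groups $SU_2$ of a long and of a
short root. If there are many involutions, we take $S=SO_4$, and we choose
them non-central in both factors. Otherwise there are many points of order
three. Both classes meet $S_s$, which is the centralizer of $S_l$, and we
take $S=S_s$.

4) Let $K=U_n(\mathbb H)$. The isolated classes are represented by diagonal
matrices with entries $\pm1$. For all non-central classes but one, choose a
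representative which is not scalar on the last $n-1$ coordinates. For the
remaining one, choose the sign of the first entry so that $w$ fixes the
first basis vector. Take $S=U_{n-1}(\mathbb H)$; everything commutes with
$U_1(\mathbb H)$. $\square$

\subsection{Orthogonal groups}

Let $G=Spin_n$ with $n\geq5$ and $|\Delta|\leq2$, where $\Delta\neq1$ if
$n=6$. Then $K\rtimes\Delta$ acts on $\RR^n$. An element is isolated if and
only if its eigenvalues are $\pm1$ and neither has multiplicity two.

\begin{prop}\label{orth}
A datum of type II is free. If $N$ is large, no other datum is free.
\end{prop}

{\em Proof.} Take a solution of type II, and let $v_i$ be the vectors of the
reflections. The centralizer of the corresponding $c_i$ is connected, so it
is the stabilizer $Spin_{n-1}$ of $v_i$. Hence an element $s$ centralizing
the solution fixes all the $v_i$. On the orthogonal complement of their
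span, $w=1$ acts as $\prod\eta_i=-1$. So the $v_i$ span $\RR^n$ and $s$ is
central.

Now suppose that the datum is not of type II, and write
$\RR^n=\RR^2\oplus\RR^{n-2}$. If $c_i$ has an eigenvalue of multiplicity at
least $n-1$, we let it act on $\RR^2$ by this scalar. Otherwise both
multiplicities are at least three, and we can let it act on $\RR^2$ by
either sign. Thus we can suppose that the product of the signs is $1$, that
is, $w\in S=Spin_{n-2}$. No non-central $c_i$ is scalar on $\RR^{n-2}$. If
$n=6$, the two factors of $S$ are exchanged by $H$. So Lemma~\ref{correct}
gives a solution centralized by $Spin_2$. $\square$

\subsection{Unitary groups}\label{unitary}

Let $K=SU_n$ with $n\geq3$, $n\neq4$ and $\Delta\neq1$. The inner isolated
elements are central. An outer element $c$ acts on $K$ as the conjugation
by an antiunitary operator $J$ of $\CC^n$, unique up to a scalar. It is
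isolated if and only if $J^2$ has eigenvalues $\pm1$ and the multiplicity
$p$ of $1$ is not two. Then $K^c=SO_p\times U_{(n-p)/2}(\mathbb H)$, and the
weight is one if $p\leq1$ and two otherwise. Notice that $N$ is even and
positive.

We call a $J$-stable plane $P$ \emph{real} if $J^2=1$ on $P$, and
\emph{quaternionic} if $J^2=-1$ on $P$. On $\mathfrak{su}(P)\cong\RR^3$ the
operator $J$ acts as a half-turn in the first case, and trivially in the
second.

\begin{prop}\label{unit}
A datum of type III is free. If $N$ is large, no other datum is free.
\end{prop}

{\em Proof.} Take a solution of type III. The product of the $J_i$ is a
scalar. One of them has $p=n$ and the others have $p\leq1$. A plane stable
under all the $J_i$ would be real for the first and quaternionic for the
others. Then a scalar would act on $\mathfrak{su}(P)$ as a half-turn. So
there is no such plane.

Let $s$ be a non-central element centralizing the solution, with
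eigenspaces $V_\lambda$. Each $J_i$ maps $V_\lambda$ to $V_{\bar\lambda}$.
If $n=3$, the eigenvalues are $1,\lambda,\bar\lambda$ with $\lambda\neq1$,
and $V_\lambda+V_{\bar\lambda}$ is a stable plane. If $n=6$, the stable
subspaces $V_\lambda+V_{\bar\lambda}$ have even dimension, because some
$J_i^2$ is $-1$. None of them is a plane, so $\CC^6=V_\lambda\oplus
V_{\bar\lambda}$ with both summands of dimension three. But then
\[
P=\textstyle\bigwedge^3V_\lambda\oplus\bigwedge^3V_{\bar\lambda}
\subset\bigwedge^3\CC^6
\]
is a stable plane, real for one operator and quaternionic for the others.
This is the same contradiction.

Now let $N$ be large. If $n=5$ or $n\geq7$, we choose all the $J_i$
preserving a decomposition $\CC^4\oplus\CC^{n-4}$, and we take
$S=S(U_4\times U_{n-4})$. Each outer $c_i$ inverts $Z(S)^0$ and acts on each
simple factor by an outer automorphism. Lemma~\ref{correct} gives a
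solution centralized by $(-1,1)$.

Let $n=3$ or $6$. We can choose $J_i$ so that the coordinate plane $\CC^2$
is real if $p_i\geq2$, and quaternionic if $p_i<n$. If the datum is not of
type III, we can therefore arrange that the number of real choices is not
one. Conjugating by elements of $SU_2$, we can then make the product of the
half-turns trivial. So $w$ belongs to the connected group
$S=\{(z\,1_2,u):z^2\det u=1\}$. Again Lemma~\ref{correct} gives a solution
centralized by $(-1,1)$. $\square$

\subsection{Triality}

Let $K=Spin_8$ and suppose that $\Delta$ contains the element $\tau$ of
order three. Let $\alpha_1,\alpha_3,\alpha_4$ be the simple roots permuted by
$\tau$. The isolated classes in $K\delta$ have the following centralizers
(see \cite{Ka}, Chapter 8); the dimension of the class is in brackets.
\[
\begin{array}{c|ccc}
\text{order of }\delta&\text{weight }1&\text{weight }2&\text{weight }3\\ \hline
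1&Spin_8\ [0]&Spin_4\cdot Spin_4\ [16]&\\
2&Spin_7\ [7]&Spin_3\cdot Spin_5\ [15]&\\
3&G_2\ [14]&SO_4\ [22]&PU_3\ [20]
\end{array}
\]

\begin{lem}\label{values}
Let $c=t\delta$ be isolated, with $t\in T^\delta$. The set of eigenvalues of
$c$ on the root spaces of the $\delta$-fixed roots is $\{1\}$, $\{1,-1\}$ or
$\{e^{\pm2\pi i/3}\}$, according as the weight is one, two or three.
\end{lem}

{\em Proof.} These root spaces are the spaces of the longest weights of the
maximal torus $T^\delta$ of $K^c$. So the set depends only on the class. If
$\delta^2=1$, we read it from $\g=\bigwedge^2\CC^8$, where $c$ is an
involution with multiplicities $(0,8)$, $(4,4)$, $(1,7)$ or $(3,5)$. The first
two classes in $K\tau$ are those of $\tau$ and $t\tau$, with $t$ an involution
of $G_2=K^\tau$, and the root spaces are those of the long roots of $G_2$. For
the third class the eigenspaces of $c$ in $\g$ are $\mathfrak{sl}_3$,
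$S^3\CC^3$ and its dual. The longest weights occur only in the last two.
$\square$

\medskip
The $\delta$-fixed roots form one orbit of the Weyl group of $K^\delta$. So a
class of weight two has representatives $t\delta$ with either eigenvalue on
$\g_\beta$.

\begin{prop}\label{trial}
A datum of type IV is free. If $N$ is large, no other datum is free.
\end{prop}

{\em Proof.} Suppose that $s\neq1$ centralizes a solution of type IV. Since
$s$ commutes with the element of weight three, we can suppose that it lies in
$T_0=T^\tau$. This is a maximal torus of $G_2$ and is fixed by $D$. So the
solution lies in $K^s\rtimes\Delta$. The roots of $K^s$ are those whose
restriction to $T_0$ belongs to the proper subsystem $\Phi$ of the roots of
$G_2$ which are trivial on $s$.

If $\Phi$ has rank at most one, then a circle of $T_0$ is central in
$K^s\rtimes\Delta$, and we replace $s$ by its involution. Thus we can suppose
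that $\Phi$ has type $A_1\times A_1$ or $A_2$. In both cases its long roots
form a component. They give a non-zero ideal $\mathfrak s$ of $Lie(K^s)$ on
which $\Delta$ acts trivially. Each $c_i$ is $K^s$-conjugate to an element of
$T^{\delta_i}\delta_i$. By Lemma~\ref{values}, the points of weight one act
trivially on $\mathfrak s$, the possible point of weight two acts with order
at most two, and the point of weight three acts with order three. This
contradicts $w=1$.

Now let $N$ be large. Let $S_\beta$ be the group $SU_2$ of the highest root.
Its centralizer in $K$ is the group $S\cong SU_2^3$ with roots
$\pm\alpha_1,\pm\alpha_3,\pm\alpha_4$, whose factors are permuted transitively
by $\Delta$. Choose $c_i\in T^{\delta_i}\delta_i$, and let $r_i$ be the
rotation it induces on $Lie(S_\beta)\cong\RR^3$. Conjugating by $S_\beta$ we
can move the axis of $r_i$ at will, without changing the action on $S$. If
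$\prod r_i=1$, then $w\in S$.

Suppose that at least two points have weight two. We choose all their $r_i$ to
be half-turns. Every rotation is a product of two half-turns, so we can obtain
$\prod r_i=1$. Every non-central $c_i$ acts non-trivially on $S$. This is
clear for the outer ones. For the inner ones all roots take the values $\pm1$,
so $(\alpha_1+\alpha_3+\alpha_4)(c_i)=\beta(c_i)=-1$.

Suppose that at most one point has weight two, and choose its $r_i$ trivial.
If the datum is not of type IV, the number of points of weight three is not
one. Then their rotations, of order three, can be chosen with a common axis
and product $1$. At least $N-1$ of the $c_i$ are outer.

In both cases Lemma~\ref{correct} gives a solution centralized by
$\beta^\vee(-1)$. $\square$

\medskip
{\em Proof of Theorem~\ref{T1}.} The data of the list are free by
Propositions~\ref{genus}, \ref{orth}, \ref{unit} and \ref{trial} (a datum of
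type I with $h=0$ has no solution). So their moduli spaces are smooth by
Lemma~\ref{smooth}. Now let $d$ be large. Then $M\neq\emptyset$, by
Proposition~\ref{genus} and Lemma~\ref{exist}~(ii). If $M$ is smooth, the
datum is free by Lemma~\ref{smooth}. Either $h\geq1$, or $h=0$ and $N$ is
large. So the datum is in the list, by Propositions~\ref{genus} and
\ref{exc}--\ref{trial}. $\square$

\section{Geometrical description of the new varieties}

{\em In this section the datum has type III or IV, and $C'$ has genus
$g\geq2$.} Let $k\in\{2,3\}$ be the degree of $q:C'\to\PP^1$. We call
\emph{special} the point with centralizer $SO_n$ or $PU_3$.

\subsection{Non-emptiness and dimension}

\begin{prop}\label{codim}
The complement of $\B^{ss}$ in $\B$ has codimension at least $g-1$. In
particular $M$ is non-empty, of the dimension given in Theorems~\ref{T2}
and~\ref{T3}.
\end{prop}

{\em Proof.} The stack $\B$ is non-empty: a point is constructed in the proof
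of Proposition~\ref{index}. The canonical reduction of an unstable bundle $E$
gives a $\Gamma$-invariant parabolic subalgebra bundle $\p\subset ad\,E$, whose
quotient $F$ has negative degree. The stack of pairs $(E,\p)$ has dimension
$-\chi(\p)$ and is representable over $\B$. So it is sufficient to prove that
$-\chi(F)>g-2$.

The type of $\p$ is $\Delta$-stable. Suppose that the roots outside the
standard parabolic subalgebra of this type consist of $u$ orbits of $\Delta$
with $k$ elements and $l$ fixed roots. For the maximal stable parabolic
subalgebras, $(u,l)$ is $(1,1)$ for $SL_3$; $(4,1)$, $(5,2)$ or $(3,3)$ for
$SL_6$; and $(2,3)$ or $(3,2)$ for $Spin_8$. Since $l\leq3$ for every parabolic
subalgebra, we always have $u\geq1$ and $3u\geq2l$.

At $x_i$ the local monodromy is conjugate, in the parabolic subgroup, to some
$t\delta_i$. On the span of an orbit with $k$ elements it acts by a monomial
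matrix, whose permutation is the monodromy of $q$. A cycle of length $e$
contributes at least $(e-1)/2$ to the age. By the Hurwitz formula, each such
orbit contributes at least $g-1+k$ to $\sum age_i(F)$. On a fixed root the
special point has eigenvalue $-1$ in type III, and $e^{\pm2\pi i/3}$ in type
IV. So each fixed root contributes at least $1/3$. By (\ref{RR}),
\[
-\chi(F)>-(ku+l)+u(g-1+k)+\frac l3=(g-1)u-\frac{2l}3\geq g-2 .
\]

Now we compute $d$. For $SL_3$ there are $2g+2$ classes of dimension $5$. For
$SL_6$ there are $2g+1$ classes of dimension $14$ and one of dimension $20$.
This gives $5g-3$ and $14g-18$. For $Spin_8$ the ramification divisor has
degree $2g+4$, so classes of weight one alone would give $7g-14$. By the table,
the special point adds $3$. A point of weight two adds $4$ if it is a branch
point, and $8$ otherwise. $\square$

\subsection{Picard group and index}

\begin{prop}\label{pic}
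The variety $M$ is unirational and Fano, and $Pic(M)=\ZZ$. Every line bundle of
$M$ extends uniquely to $\B$.
\end{prop}

{\em Proof.} The group $Pic(M)$ injects into $Pic(\B^{ss})$. Taking closures of
divisors, we see that it lies in the image of $Pic(\B)=\ZZ$. It is infinite,
because $M$ is projective of positive dimension. So $Pic(M)=\ZZ$ and the
restriction from $\B$ is injective. An affine flag variety is a countable union
of rational varieties, and by (B) one of them dominates $M$. So $M$ is
unirational. Hence no positive multiple of $K_M$ is effective, and $-K_M$ is
ample. $\square$

\medskip
To go further we use the method of M.~Atiyah and R.~Bott (see \cite{AB}). The
stack $\B$ is the quotient of the affine space of invariant holomorphic
structures by the complex gauge group. So it has the homotopy type of $B\cK$,
where $\cK$ is the group of $\Gamma$-equivariant gauge transformations of a
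smooth $K$-bundle. Evaluation at the marked points gives a fibration
\begin{equation}\label{fib}
\cK_0\longrightarrow\cK\longrightarrow\prod_iK^{c_i}.
\end{equation}
Here $\cK_0$ has the homotopy type of the space of compactly supported sections
of a bundle with fibre $K$ over $C^\circ$.

\begin{prop}\label{index}
The index of $M$ is $3$ in type III. In type IV it is $4$ if no point has
weight two, and $2$ otherwise.
\end{prop}

{\em Proof.} Let $\kappa$ be the Dynkin index of the adjoint representation and
$\mu$ the product of the weights. The pair $(\kappa,\mu)$ is $(6,2)$ for
$SL_3$, $(12,2)$ for $SL_6$, and $(12,3)$ or $(12,6)$ for $Spin_8$. The group
$Z$ has order two for $SL_6$ and is trivial otherwise. We have to prove that
the index $r$ is $\kappa/(\mu|Z|)$.

The group $K$ is $2$-connected and $\pi_3(K)=\ZZ$. So $\cK_0$ is connected and
$\pi_1(\cK_0)=H^2_c(C^\circ,\ZZ)=\ZZ$. By (\ref{fib}), $\cK$ is connected and
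this $\ZZ$ has index $\mu$ in $\pi_1(\cK)=H_2(\B,\ZZ)$. Its generator is the
family over $S^2$ obtained by gluing a generator of $\pi_3(K)$ into a constant
family, along a small ball of $S^2\times C^\circ$. By the index theorem for
families, $c_1(\B)$ takes the value $\pm\kappa$ on it. Hence $c_1(\B)$ is
divisible by $\kappa/\mu$. The cokernel of the injection $H^2(M,\ZZ)\to
H^2(\B^{ss},\ZZ)$ is killed by $|Z|$, and $Pic(M)=H^2(M,\ZZ)$. So $r$ is a
multiple of $\kappa/(\mu|Z|)$.

For the opposite divisibility, choose representatives $c_i=\exp(2\pi
i\xi_i)\delta_i$, where $\xi_i$ is a rational cocharacter of $T^{\delta_i}$.
Twisting the trivial equivariant bundle by the divisor $\sum\xi_ix_i$, we
obtain a point $E$ of $\B$ with a reduction to the maximal torus. Put
$\xi=\sum\xi_i$. Using a marked point with trivial class, we can change $\xi$
by any element of the coroot lattice.

A $\Delta$-invariant cocharacter $\lambda$ acts on $E$ and gives a grading
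$ad\,E=\bigoplus F_j$. Its weight on the canonical bundle of $\B$ is
$\pm\sum j\chi(F_j)$. We compute this number by (\ref{RR}). The cocharacter
$\lambda$ lies in the semisimple group $G^{c_i}$, so it has trace zero on every
eigenspace of $c_i$ in $\g$. Hence the ranks and the ages contribute nothing,
and the weight is
\[
\pm\sum_jj\deg F_j=\pm\,tr(ad\,\lambda\ ad\,\xi).
\]
For $\lambda=\alpha^\vee$, with $\alpha$ a $\Delta$-fixed root, this is
$\pm\kappa\,\alpha(\xi)$.

Since $\prod\delta_i=1$, the number $e^{2\pi i\alpha(\xi)}$ is the product of
the eigenvalues of the $c_i$ on $\g_\alpha$. In type III the root $\alpha$
corresponds to a stable plane, which is real for the special point and
quaternionic for the other outer points. So this product is $-1$. In type IV
take $\alpha=\beta$, and choose the eigenvalue $-1$ at the point of weight two,
if there is one. By Lemma~\ref{values} the product is $e^{\pm2\pi i/\mu}$.

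For $SL_3$ and $Spin_8$ the root $\beta$ takes the value $1$ on some coroot. So
we can suppose $\beta(\xi)=\pm1/\mu$, and the weight is $\pm\kappa/\mu$. By
Proposition~\ref{pic}, $r$ divides it.

For $SL_6$ let $\lambda(t)=diag(t,t,t,t^{-1},t^{-1},t^{-1})$, which is the sum
of the coroots of the three positive fixed roots. The sum of the values of
these roots on $\xi$ lies in $\frac12+\ZZ$, and we can change it by any even
integer. So we can suppose that the weight is $\pm6$. The element
$\lambda(-1)\in Z$ acts trivially on a line bundle coming from $M$, hence on
its extension to the connected stack $\B$. Therefore $2r$ divides $6$.
$\square$

\subsection{Cohomology in low degree}

\begin{prop}\label{cohom}
Suppose $g\geq6$. Then $b_3(M)=0$, and in type IV also $b_5(M)=0$. Moreover
$H^1(C',\QQ)(-k)$ is a Hodge substructure of $H^{2k+1}(M,\QQ)$.
\end{prop}

{\em Proof.} All groups have rational coefficients. By
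Proposition~\ref{codim}, $H^i(M)=H^i(B\cK)$ for $i\leq7$. Compact Lie groups
have no rational homotopy in even degree. So, by (\ref{fib}), $\pi_{2j}(\cK)$
is the cokernel of
\[
\bigoplus_i\pi_{2j+1}(K^{c_i})\longrightarrow
\pi_{2j}(\cK_0)=H^1_c(C^\circ,\pi_{2j+1}(K)).
\]
For $j=1$ this map is onto, because each $\pi_3(K^{c_i})\to\pi_3(K)$ is onto
and $H^1(\PP^1)=0$. For $j=2$ and $K=Spin_8$ its target is zero. So the minimal
model of the simply connected space $B\cK$ has no odd generator of degree less
than $2k+1$. This proves the vanishing.

The local system $\mathcal V=\pi_{2k+1}(K)$ is given by the sign representation
of $D$ in type III, and by the two-dimensional irreducible representation in
type IV. In both cases it is the trace-free part of $q_*\QQ$. Choose an
indecomposable invariant polynomial of degree $k+1$ on $\g$, defined over $\QQ$
and fixed by the stabilizer of a sheet of $q$. It gives a characteristic class
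of the universal bundle, which is a Hodge class in $H^{2k+2}(\B\times C')$. Its
K\"unneth component is a map $H_{2k+1}(\B)\to H^1(C')$. On the spherical
classes coming from $\pi_{2k}(\cK_0)=H^1_c(C^\circ,\mathcal V)$ this is, up to
a non-zero scalar, the map induced by $\mathcal V\subset q_*\QQ$. It is onto,
because $H^1(\PP^1)=0$. Its transpose is the required injection of Hodge
structures. $\square$

\medskip
Theorems~\ref{T2} and~\ref{T3} follow from Theorem~\ref{T1} and
Propositions~\ref{codim}--\ref{cohom}.

\end{document}
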